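\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\jac}{{\mathcal J}}
\newcommand{\hess}{{\mathcal H}}
\newcommand{\grad}{\nabla}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tp}{^{\rm t}}

\title{A short proof of de Bondt's theorem on constant Hessian determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $f$ be a polynomial of degree at least three in $n \le 3$ variables over a
field of characteristic zero, with constant Hessian determinant. M.~de Bondt
proved that a linear change of variables makes the Hessian matrix of $f$ vanish
below its anti-diagonal, and deduced the Jacobian conjecture for gradient maps
in these dimensions.

We give a short proof. Instead of constructing suitable coordinates and weights
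case by case, we minimize one function of both. The argument is the same
whether the constant is zero or not. It needs a property of singular Hessians,
which we prove by divisibility arguments, so no classification theorem is
assumed.
\end{abstract}

\noindent
\emph{Key words:} Hessian determinant, Jacobian conjecture, weighted degree,
quasi-translation.

\medskip
\noindent
\emph{2020 Mathematics Subject Classification:} 13F20; 13N15; 14R15.

\section{Introduction}

We fix a field $K$ of characteristic zero and write
$K[x] = K[x_1,\ldots,x_n]$ and $\partial_i = \partial/\partial x_i$. The
symbols $\grad$, $\jac$ and $\hess$ stand for gradient, Jacobian matrix and
Hessian matrix, and $e_1,\ldots,e_n$ is the standard basis of $K^n$. An entry
$(i,j)$ of an $n \times n$ matrix lies \emph{below the anti-diagonal} if
$i + j > n + 1$.

Suppose that $\det \hess f \in K$ and $n \le 3 \le \deg f$. The main result of
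\cite{dB15} provides a $T \in \GL_n(K)$ such that $\hess(f(Tx))$ is zero below
the anti-diagonal. We restate it as theorem \ref{main}, and the purpose of this
paper is to prove it more simply.

The proof in \cite{dB15} looks for coordinates and weights for which the
leading part of $f$ has a nonzero Hessian determinant. It finds them by
adjusting the weights in several rounds, with a case analysis in each round
that relies on the classification of singular Hessians in \cite{dBvdE04}. The
case $\det \hess f = 0$ is taken from that classification.

We replace the whole construction by a single extremal choice, namely
coordinates and weights $w_i \ge 1$ that minimize
$$
n \cdot (\mbox{weighted degree of } f) - 2(w_1 + \cdots + w_n).
$$
If the leading part had a singular Hessian, it would be constant along a
direction or affine along a plane. Raising the weights on that direction or
plane would then lower the above quantity. This is theorem \ref{weight}. The
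property of singular Hessians is theorem \ref{singular}. Section \ref{results}
derives the main theorem from theorem \ref{weight}, and section \ref{proofs}
proves the two auxiliary theorems. Apart from basic algebra, only two textbook
facts are used.
\begin{itemize}
\item[(A)] If $F \in K[x]^n$ and $\det \jac F = 0$, then $F_1,\ldots,F_n$ are
algebraically dependent over $K$ \cite[Prop.~1.2.9]{vdE}.
\item[(B)] A linear function that is bounded below on a nonempty polyhedron
attains its minimum there \cite[Ch.~7]{Sch}.
\end{itemize}

We now review earlier work and say what is borrowed from it. Gordan and
N\"other \cite{GN} studied forms with singular Hessian by means of polynomial
vectors $P$ with $\jac P \cdot P = 0$. The maps $x + P$ are now called
quasi-translations. Lemma \ref{gn} and step i) in the proof of theorem
\ref{singular} belong to their method, as presented in \cite{dB18}. Lemma
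\ref{wang}, on quasi-translations in dimension three, is due to Wang
\cite{Wang}; see also \cite{dB18}. Theorem \ref{singular} is a reformulation of
the classification of de Bondt and van den Essen
\cite[Th.~3.1 and 3.3]{dBvdE04}. We give direct proofs of all of these.

The main theorem is due to Dillen \cite{Dil} for $n = 2$ and to de Bondt
\cite{dB15} for $n = 3$. Passing to weighted leading parts, raising weights, and
reading off the zeros of the Hessian from the weights are ideas of \cite{dB15}.
Optimizing over all coordinates and weights at once is familiar from geometric
invariant theory \cite{Kem}, although we use no result of that theory. Our
contribution is the minimization argument for theorem \ref{weight}, together
with the short route to theorem \ref{singular}.

The restriction $n \le 3$ is needed. The anti-triangular form fails for $n = 4$
\cite{dB15}, and Meng and Yang \cite{MY} recently gave a polynomial in five
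variables with constant nonzero Hessian determinant whose gradient is not
injective. Recent papers such as \cite{Liu,MY} quote the three-dimensional
theorem from \cite{dB15}, and we know of no other proof of it.

We close the introduction with the effect of linear transformations. For
$P \in K[x]^n$, put $D_P = P_1 \partial_1 + \cdots + P_n \partial_n$. For a
constant vector $u$, the operator $D_u$ is the derivative in the direction $u$.
If $T \in \GL_n(K)$, the chain rule gives
\begin{gather}
\partial_i \big(f(Tx)\big) = (D_{Te_i} f)(Tx), \qquad
\grad \big(f(Tx)\big) = T\tp (\grad f)(Tx), \label{gradT} \\
\hess \big(f(Tx)\big) = T\tp (\hess f)(Tx)\, T. \label{hessT}
\end{gather}
In particular, $\det \hess (f(Tx))$ is constant if $\det \hess f$ is.

\section{Statements and proof of the main theorem} \label{results}

\begin{theorem}[de Bondt] \label{main}
Let $n \le 3$, and let $f \in K[x]$ satisfy $\det \hess f \in K$.
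\begin{enumerate}
\item[i)] If $\deg f \ge 3$, then there is a $T \in \GL_n(K)$ such that
$\hess(f(Tx))$ is zero below the anti-diagonal. Moreover, the quadratic part of
$f$ vanishes at the last column of $T$.
\item[ii)] If $\det \hess f \ne 0$, then $\grad f$ has a polynomial inverse.
That is, the Jacobian conjecture holds for gradient maps in dimension $n \le 3$.
\end{enumerate}
\end{theorem}

\noindent
A \emph{weight vector} is a real vector $w \in [1,\infty)^n$. The weight of a
term $c\,x_1^{\alpha_1} \cdots x_n^{\alpha_n}$ with $c \ne 0$ is
$\alpha \cdot w = \sum_i \alpha_i w_i$. We write $w(g)$ for the largest weight
of a term of $g$, with $w(0) = -\infty$. The \emph{$w$-leading part} of $g$ is
the sum of its terms of weight $w(g)$.

For a fixed nonzero $f \in K[x]$, define
$$
\delta(T,w) = n\, w\big(f(Tx)\big) - 2(w_1 + \cdots + w_n),
$$
where $T \in \GL_n(K)$ and $w$ is a weight vector. Permuting the columns of $T$
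along with the entries of $w$ does not change $\delta$, so we can always arrange
that $w_1 \le \cdots \le w_n$.

Let $h$ be the $w$-leading part of $f(Tx)$, and let $m = w(h)$. All terms of
$\partial_i \partial_j h$ have weight $m - w_i - w_j$, and the other terms of
$\partial_i \partial_j (f(Tx))$ have smaller weight. Expanding the determinant,
we find that
\begin{equation} \label{lead}
\det \hess \big(f(Tx)\big) = \det \hess h + \big(\mbox{terms of weight less than }
\delta(T,w)\big),
\end{equation}
and that every term of $\det \hess h$ has weight exactly $\delta(T,w)$.

The next two theorems are proved in section \ref{proofs}. The main theorem
follows from the first, whose proof uses the second.

\begin{theorem} \label{weight}
Let $n \in \{2,3\}$, and let $f \in K[x]$ be nonzero and without terms of degree
less than two. If $\delta$ is bounded below, then it attains a minimum. At every
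pair $(T,w)$ where it does so, the $w$-leading part $h$ of $f(Tx)$ satisfies
$\det \hess h \ne 0$.
\end{theorem}

\begin{theorem} \label{singular}
Let $n \in \{2,3\}$, and let $h \in K[x]$ have no linear terms. If
$\det \hess h = 0$, then there are a $k \in \{0,1\}$ and a subspace
$U \subseteq K^n$ of dimension $k+1$ such that
$$
D_{u_0} \cdots D_{u_k} h = 0 \qquad \mbox{for all } u_0, \ldots, u_k \in U.
$$
\end{theorem}

\begin{proof}[Proof of theorem \ref{main}]
If $n = 1$, then $\det \hess f \in K$ forces $\deg f \le 2$. If $\deg f \le 2$,
then $\grad f$ is affine and there is nothing to prove. So let $n \in \{2,3\}$
and $\deg f \ge 3$. The terms of $f$ of degree less than two play no role in
either claim, so we remove them.
\begin{enumerate}

\item[i)] Suppose that $\delta$ is positive everywhere. By theorem \ref{weight}
and \eqref{lead}, some $\det \hess(f(Tx))$ then has a term of positive weight.
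This is impossible for a constant.

Hence there are $T$ and $w$ with $\delta(T,w) \le 0$ and
$w_1 \le \cdots \le w_n$. Put $m = w(f(Tx))$. Since $\deg f \ge 3$,
$$
3 w_1 \le m \le \tfrac2n (w_1 + \cdots + w_n) \le 2 w_n,
$$
so $w_1 < w_n$. It follows that
\begin{align*}
m &\le w_1 + w_2 < 2 w_2 && \mbox{if } n = 2, \\
m &\le \tfrac23 (w_1 + w_2 + w_3) < w_2 + w_3 \le 2 w_3 && \mbox{if } n = 3.
\end{align*}
Thus no term of $f(Tx)$ is divisible by $x_i x_j$ when $i + j > n + 1$, which
says that $\hess(f(Tx))$ is zero below the anti-diagonal. In particular, the
coefficient of $x_n^2$ in $f(Tx)$ is zero. This coefficient is the value of the
quadratic part of $f$ at $Te_n$.

\item[ii)] Take $T$ as in i). By \eqref{gradT}, it is enough to invert
$F = \grad (f(Tx))$. By i), $F_{n+1-i} \in K[x_1,\ldots,x_i]$ for each $i$, and
the product of the anti-diagonal entries $c_i = \partial_i F_{n+1-i}$ equals
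$\pm \det \jac F \in K^{*}$. Hence $c_i \in K^{*}$ and
$$
F_{n+1-i} - c_i x_i \in K[x_1,\ldots,x_{i-1}].
$$
So $x_1, \ldots, x_n$ can be expressed one after another as polynomials in
$F_1,\ldots,F_n$. \qedhere

\end{enumerate}
\end{proof}

\section{Proofs of theorems \ref{weight} and \ref{singular}} \label{proofs}

We begin with the minimization.

\begin{proof}[Proof of theorem \ref{weight}]
The function $w \mapsto \delta(T,w)$ depends only on the set $A$ of exponent
vectors of $f(Tx)$. Since $\deg f(Tx) = \deg f$, only finitely many sets $A$
occur. For each of them, minimizing over $w$ amounts to minimizing the linear
function $ns - 2\sum_i w_i$ on the polyhedron
$$
\{(w,s) \mid w_i \ge 1 \mbox{ for all } i, \ \ s \ge \alpha \cdot w
\mbox{ for all } \alpha \in A\}.
$$
So $\delta$ attains a minimum by (B).

Let $(T,w)$ be a minimizing pair, with $w_1 \le \cdots \le w_n$. Write
$f(Tx) = h + r$, where $h$ is the $w$-leading part, and put $m = w(h) > w(r)$.
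Suppose that $\det \hess h = 0$, and take $k$ and $U$ as in theorem
\ref{singular}.

Choose a basis of $U$ in echelon form and complete it with standard basis
vectors. This gives a lower triangular $S \in \GL_n(K)$ and a set $I$ of $k+1$
indices such that the columns $Se_i$ with $i \in I$ span $U$. The substitution
$x \mapsto Sx$ replaces $x_i$ by a linear form in $x_1,\ldots,x_i$, so it does
not increase weights:
$$
w\big(h(Sx)\big) \le m, \qquad w\big(r(Sx)\big) < m.
$$
By \eqref{gradT} and the property of $U$, the total degree of $h(Sx)$ in the
variables $x_i$ with $i \in I$ is at most $k$.

Let $w'$ be obtained from $w$ by adding $\varepsilon > 0$ to each $w_i$ with
$i \in I$. Then $w'(h(Sx)) \le m + k\varepsilon$, and $w'(r(Sx)) < m$ if
$\varepsilon$ is small enough. Since $f(TSx) = h(Sx) + r(Sx)$, we obtain
$$
\delta(TS,w') \le \delta(T,w) + \big(nk - 2(k+1)\big)\varepsilon.
$$
The coefficient of $\varepsilon$ is $-2$ if $k = 0$ and $n - 4$ if $k = 1$. It is
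negative in both cases, which contradicts minimality.
\end{proof}

For theorem \ref{singular} we need two lemmas about vectors $P \in K[x]^n$ with
$\jac P \cdot P = 0$, that is, with $D_P P_i = 0$ for all $i$. We write
$\bar{q}$ for the homogeneous part of highest ordinary degree of a polynomial
$q$. We shall use several times that $q \mid D_u q$ implies $D_u q = 0$ for
$u \in K^n$, because $D_u$ lowers degrees.

\begin{lemma}[Gordan and N\"other] \label{gn}
Let $P \in K[x]^n$ satisfy $\jac P \cdot P = 0$.
\begin{enumerate}
\item[i)] If $g \ne 0$ and $D_P g = 0$, then every nonconstant factor $q$ of $g$
satisfies $D_P q = 0$ and $\bar{q}(P) = 0$.
\item[ii)] If $P = c Q$ with $Q \in K[x]^n$ and $0 \ne c \in K[x]$, then
$\jac Q \cdot Q = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D_P P_i = 0$ for all $i$, we have
$D_P^j = \sum P_{i_1} \cdots P_{i_j} \partial_{i_1} \cdots \partial_{i_j}$. With
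a new variable $t$, Taylor's formula therefore reads
$$
p(x + tP) = \sum_{j \ge 0} \frac{t^j}{j!} D_P^j\, p \qquad
\mbox{for all } p \in K[x].
$$
In i), this gives $g(x+tP) = g \ne 0$. So the factor $q(x+tP)$ of $g(x+tP)$ does
not involve $t$. Its coefficients of $t$ and of $t^{\deg q}$ are $D_P q$ and
$\bar{q}(P)$, which proves i).

In ii), each nonconstant $Q_i$ is a factor of $P_i \ne 0$. Hence
$c\, D_Q Q_i = D_P Q_i = 0$ by i).
\end{proof}

\begin{lemma}[Wang] \label{wang}
If $n = 3$ and $\jac P \cdot P = 0$, then $P_1, P_2, P_3$ are linearly dependent
over $K$.
\end{lemma}

\begin{proof}
Suppose that they are independent. This remains true when we extend $K$ and when
we divide by a common factor. By ii) of lemma \ref{gn}, we may thus assume that
$K$ is algebraically closed and that $\gcd\{P_1,P_2,P_3\} = 1$. After
renumbering the coordinates, $P_1$ is not constant. Let $q$ be an irreducible
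factor of $P_1$. By i) of lemma \ref{gn},
$$
D_P q = 0 \qquad \mbox{and} \qquad \bar{q}(P) = 0.
$$

Write $\bar{q} = x_1^e r$ with $x_1 \nmid r$. Then $r(P) = 0$, so $r$ is not
constant, and the nonzero binary form $r(0,x_2,x_3)$ is a product of linear
forms. As $q \mid P_1$, we have $q \mid r(0,P_2,P_3)$. Hence
$q \mid a P_2 + b P_3$ for some $a, b \in K$, not both zero. With
$u = (0,-b,a)$, it follows that
$$
P \equiv \lambda u \pmod{q}
$$
for some $\lambda \in K[x]$, and $q \nmid \lambda$ because the $P_i$ have no
common factor.

Now $0 = D_P q \equiv \lambda D_u q \pmod{q}$. So $q \mid D_u q$, and therefore
$D_u q = 0$. This means that $q$ is a polynomial in $x_1$ and $a x_2 + b x_3$.
Then $\bar{q}$ is a binary form in these two, hence a product of linear forms.
One of those vanishes at $P$, because $\bar{q}(P) = 0$. This contradicts the
independence of the $P_i$.
\end{proof}

\begin{proof}[Proof of theorem \ref{singular}]
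We construct a vector $P$ in the kernel of $\hess h$, simplify it, and read off
$U$.
\begin{enumerate}

\item[i)] \emph{There is a $P \in K[x]^n$ such that}
\begin{equation} \label{kernel}
\hess h \cdot P = 0, \qquad \jac P \cdot P = 0, \qquad
\gcd\{P_1,\ldots,P_n\} = 1.
\end{equation}
By (A), there is a nonzero polynomial $R$ with $R(\grad h) = 0$. Take $R$ of
least degree. Then $Q = (\grad R)(\grad h)$ is nonzero. Differentiating
$R(\grad h) = 0$ gives $\hess h \cdot Q = 0$, that is, $D_Q \partial_i h = 0$
for all $i$. Each $Q_j$ is a polynomial in the $\partial_i h$, so
$D_Q Q_j = 0$ as well. Divide $Q$ by the greatest common divisor of its
components and apply ii) of lemma \ref{gn}.

\item[ii)] \emph{We may assume that $P$ is constant, or that $n = 3$ and
$P = (0,a,b)$ with $a, b \in K[x_1]$.}

Replacing $h$ by $h(Tx)$ and $P$ by $T^{-1} P(Tx)$ preserves \eqref{kernel}, and
a subspace $U$ for $h(Tx)$ yields the subspace $TU$ for $h$. So if $n = 3$,
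lemma \ref{wang} allows us to assume that $P_1 = 0$. For both values of $n$, we
then have $D_P = a\, \partial_{n-1} + b\, \partial_n$ with coprime
$a = P_{n-1}$ and $b = P_n$.

The equation $D_P a = 0$ reads $a\, \partial_{n-1} a = - b\, \partial_n a$.
Hence $a \mid \partial_n a$, so $\partial_n a = 0$, and then also
$\partial_{n-1} a = 0$. By symmetry, $b$ does not involve $x_{n-1}$ or $x_n$
either.

\item[iii)] \emph{If $P$ is constant, then $k = 0$ and $U = KP$ are as claimed.}

Indeed, $\grad (D_P h) = \hess h \cdot P = 0$, so $D_P h$ is a constant. This
constant is zero because $h$ has no linear terms.

\item[iv)] \emph{If $P$ is not constant, then $k = 1$ and $U = Ke_2 + Ke_3$ are
as claimed.}

Here $P = (0,a,b)$ with $a, b \in K[x_1]$ coprime and not both constant. So
$ab' - a'b \ne 0$, where the prime denotes $\partial_1$. Let $i \in \{2,3\}$.
Rows $i$ and $1$ of $\hess h \cdot P = 0$ are
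$$
a\, \partial_2 \partial_i h + b\, \partial_3 \partial_i h = 0, \qquad
a\, \partial_2 \partial_1 h + b\, \partial_3 \partial_1 h = 0.
$$
Apply $\partial_1$ to the first equation and $\partial_i$ to the second, and
subtract. This leaves
$$
a'\, \partial_2 \partial_i h + b'\, \partial_3 \partial_i h = 0.
$$
Together with the first equation and $ab' - a'b \ne 0$, this gives
$\partial_2 \partial_i h = \partial_3 \partial_i h = 0$. \qedhere

\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{dB15}
M.~de Bondt, Polynomials with constant Hessian determinants in dimension three,
\emph{J. Pure Appl. Algebra} 219 (2015), 3743--3754; arXiv:1203.6605.

\bibitem{dB18}
M.~de Bondt, Quasi-translations and singular Hessians,
\emph{Colloq. Math.} 152 (2018); arXiv:1501.05168.

\bibitem{dBvdE04}
M.~de Bondt and A.~van den Essen, Singular Hessians,
\emph{J. Algebra} 282 (2004), 195--204.

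\bibitem{Dil}
F.~Dillen, Polynomials with constant Hessian determinant,
\emph{J. Pure Appl. Algebra} 71 (1991), 13--18.

\bibitem{vdE}
A.~van den Essen, \emph{Polynomial Automorphisms and the Jacobian Conjecture},
Progress in Mathematics 190, Birkh\"auser, 2000.

\bibitem{GN}
P.~Gordan and M.~N\"other, Ueber die algebraischen Formen, deren Hesse'sche
Determinante identisch verschwindet, \emph{Math. Ann.} 10 (1876), 547--568.

\bibitem{Kem}
G.~R.~Kempf, Instability in invariant theory,
\emph{Ann. of Math.} 108 (1978), 299--316.

\bibitem{Liu}
H.~Liu, On the Hessian conjecture in Lorentzian signature: constant pivots and
Hesse systems, arXiv:2608.19112 (2026).

\bibitem{MY}
G.~Meng and L.~Yang, A five-variable counterexample to the Hessian conjecture,
and the low-dimensional status of the Jacobian and Hessian conjectures,
arXiv:2607.22198 (2026).

\bibitem{Sch}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

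\bibitem{Wang}
Z.~Wang, Homogenization of locally nilpotent derivations and an application to
$k[X,Y,Z]$, \emph{J. Pure Appl. Algebra} 196 (2005), 323--337.

\end{thebibliography}

\end{document}
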